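# Weyl's law for holomorphic quantization on Kähler manifolds of finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baptista showed that for SU(2)×SU(2)-invariant Kähler metrics of finite volume Ω on SL(2,ℂ), the number of polynomial quantum states, when finite, is asymptotic to Ω/(2πħ)³. He asked whether such a law holds in general. We prove that on every complete Kähler $n$-fold of finite volume the quantum Hilbert space has dimension at most $\Omega/(2\pi\hbar)^n+O(\hbar^{1-n})$, and that equality holds if the Ricci curvature is bounded below. No symmetry, compactification or sectional curvature bound is assumed. We also find the asymptotics for all finite-volume metrics with bi-invariant potential on complex reductive groups, complete or not. This contains Baptista's theorem and shows that his conjecture, as stated, fails in every rank at least two.

## 1. Introduction

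Let $(X,\omega)$ be a connected Kähler manifold of complex dimension $n\ge1$. Put
$$dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad dv=\omega^n/n!,\qquad V=\int_Xdv .$$
Line bundles are holomorphic and carry smooth Hermitian metrics, and $c_1(F)$ is the Chern form. We write $H^0_{(2)}(F)$ for the space of square-integrable holomorphic sections, and $h^0_{(2)}(F)$ for its dimension. If $\omega=dd^c\varphi$ and $k>0$ is real, put
$$\mathcal H_k=\Big\{g\in\mathcal O(X):\int_X|g|^2e^{-k\varphi}dv<\infty\Big\}.$$
This is $H^0_{(2)}(F)$ for a trivial bundle with $c_1(F)=k\omega$. If $X\subset\mathbb C^N$, let $\mathcal H_k^{\rm poly}\subset\mathcal H_k$ be the subspace of restrictions of polynomials. In the notation of [Ba], $k=1/(2\hbar)$ and $\Omega=\pi^nV$. Thus $\mathcal H_k=\mathcal H_{HQ}$ and $\Omega/(2\pi\hbar)^n=Vk^n$.

### Known results

Baptista [Ba, Corollary 8.5] proved that $\dim\mathcal H_k^{\rm poly}\sim Vk^3$ for invariant metrics on $SL(2,\mathbb C)$ whenever both sides are finite. He asked three questions.

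1. Does the law $\dim\sim Vk^n$ for compact manifolds have a noncompact version?
2. Does it hold for $\mathcal H_k^{\rm poly}$ on every closed submanifold of $\mathbb C^N$ when both sides are finite?
3. Does finite-dimensionality of $\mathcal H_k^{\rm poly}$ imply $\mathcal H_k^{\rm poly}=\mathcal H_k$?

The best general results I know are of three kinds.

*Lower bounds.* Suppose $\omega=c_1(L)$ is complete with Ricci curvature bounded below. Let $B_k=\sum|e_i|^2$, where $(e_i)$ is an orthonormal basis of $H^0_{(2)}(L^k)$. Then $k^{-n}B_k\to1$ locally uniformly [MM, Theorem 6.1.1]. By Fatou's lemma,
$$\liminf_{k\to\infty}k^{-n}h^0_{(2)}(L^k)\ge V.\tag{1}$$
Inequalities of this type go back to Nadel and Tsuji [NT]. The recent paper [ILMM] gives expansions on compact sets and a Szegő theorem for compactly supported symbols. Such local results do not bound the number of states near infinity.

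*Upper bounds of order $k^n$.* Siegel-type bounds, without the sharp constant, are known under pseudoconcavity [MM, §3.4] and for exhaustions of finite Monge–Ampère mass [D1]. They also appear in compactification theory under bounded curvature [MZ].

*Asymptotics with a compactification.* Exact asymptotics are known for arithmetic quotients [Mu]. They are also known for singular metrics on line bundles over compact Kähler manifolds, with a smooth volume form [DX]. In the latter case the limit can exceed the Monge–Ampère volume.

### New results

**Theorem A.** *Let $(X,\omega)$ be complete with $V<\infty$. There is a constant $c$ such that, for every real $k\ge0$ and every line bundle $F$ with $c_1(F)\le k\omega$,*
$$h^0_{(2)}(F)\le V(k+c)^n .$$
*If completeness is replaced by the assumption that $\omega=dd^c\varphi$ for an exhaustion function $\varphi$, the same bound holds for the dimension of the space of bounded holomorphic sections.*

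Theorem A makes no assumption on the curvature of $X$. Finite-dimensionality is part of its conclusion.

**Theorem B.** *Let $\omega=c_1(L)$ be complete, with $V<\infty$ and Ricci curvature bounded below. There is a constant $c$ such that $h^0_{(2)}(F)\ge V(k-c)^n$ whenever $c_1(F)\ge k\omega$ and $k\ge c$. In particular,*
$$h^0_{(2)}(L^k)=Vk^n+O(k^{n-1}).$$

So (1) is an equality, which answers Question 1. The order of the remainder is optimal, as $\mathbb P^n$ shows. By Scheffé's lemma, $k^{-n}B_k\to1$ in $L^1(X)$. The theorem applies, with $L=K_X$, to every complete Kähler–Einstein manifold of finite volume and negative Ricci curvature.

**Corollary.** *Let $X\subset\mathbb C^N$ be a smooth connected affine variety. Let $\omega=dd^c\varphi$ be complete, of finite volume and with Ricci curvature bounded below, and suppose $\varphi\le C\log(2+|z|)$. Then $\mathcal H_k^{\rm poly}=\mathcal H_k$ for large real $k$, and this space has dimension $Vk^n+O(k^{n-1})$.*

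Baptista's metrics need not be complete. The next theorem covers them.

**Theorem C.** *Let $G$ be a connected complex reductive group of dimension $n$, with maximal compact subgroup $K$. Let $\varphi$ be smooth, strictly plurisubharmonic and $K\times K$-invariant, and suppose $\omega=dd^c\varphi$ has $V<\infty$. Let $\mathcal H_k^{\rm poly}$ consist of the regular functions in $\mathcal H_k$.*

1. *$\mathcal H_k^{\rm poly}$ is dense in $\mathcal H_k$. The two coincide if either is finite-dimensional.*
2. *The limit $V'=\lim k^{-n}\dim\mathcal H_k$ exists in $[V,\infty]$ and is given by formula (7) below. If $V'=\infty$, then $\dim\mathcal H_k=\infty$ for all large $k$.*
3. *If $\omega$ is complete, then $\dim\mathcal H_k=Vk^n+O(k^{n-1})$, with no curvature assumption.*
4. *If $G$ has rank one, then $V'\in\{V,\infty\}$. On every $G$ of rank at least two there is such a $\varphi$ with all $\mathcal H_k$ finite-dimensional and $V<V'<\infty$.*

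For $G=SL(2,\mathbb C)$ this recovers Baptista's theorem and answers Question 3. Part 4 answers Question 2 negatively, and shows that the $L^2$ bound in Theorem A needs completeness. The Ricci bound in Theorem B cannot be dropped either.

**Proposition D.** *For each $\tau\in(0,1)$ there is a complete Kähler form $dd^c\varphi$ on $\mathbb C$ with $V=1$, $\mathcal H_k=\mathcal H_k^{\rm poly}$ and $\dim\mathcal H_k=\tau k+O(1)$.*

### Methods and credit

The main step is Proposition 3. We push the volume form of $X$ forward to the image of a Kodaira map and solve the Calabi–Yau equation there. This reduces a sharp degree bound to a linear estimate on $X$, which needs no curvature hypothesis.

Combining Yau's theorem with the arithmetic–geometric mean inequality follows Demailly's proof of the Khovanskii–Teissier inequalities [D2]. Bounding vanishing orders by volumes of divisors is classical [D1, MZ]. Algebras of $L^p$ sections also appear in [DPS]. The valuations and convex bodies are Okounkov's [KK, LM], and the rescaling in Proposition 5 is the toric degeneration used in [An, WN].

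## 2. The upper bound

Assume either hypothesis of Theorem A, and put $M=\int_X\omega^n=n!\,V$.

In the complete case, call $u:X\to[-\infty,\infty)$ *tame* if $e^{pu}$ is integrable for some $p>0$. In the exhaustion case, call $u$ tame if it is bounded above. Constants are tame, and so are sums and maxima of tame functions.

Let $\mathcal A(F)$ be the space of holomorphic sections $s$ with $\log|s|^2$ tame. It contains the space considered in Theorem A, and $\mathcal A(F)\mathcal A(F')\subset\mathcal A(F\otimes F')$. We will bound $\dim\mathcal A(F)$.

**Lemma 1.** *Let $k\ge0$, and let $u\not\equiv-\infty$ be a tame $k\omega$-plurisubharmonic function. Then*
$$\int_X(k\omega+dd^cu)\wedge\omega^{n-1}\le kM .$$

*Proof.* We first choose compactly supported Lipschitz functions $0\le\chi_j\le1$, increasing to $1$, such that for all small $\varepsilon>0$
$$\int_Xe^{\varepsilon u}\,d\chi_j\wedge d^c\chi_j\wedge\omega^{n-1}\longrightarrow0 .\tag{2}$$
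In the complete case take $\chi_j=\min(1,(2-r/j)_+)$, where $r$ is the distance from a point. Then $|d\chi_j|\le1/j$, which gives (2). In the exhaustion case use $\varphi$ in place of $r$. Then (2) follows from Stokes' formula:
$$\int_{\{\varphi<t\}}d\varphi\wedge d^c\varphi\wedge\omega^{n-1}=\int_{\{\varphi<t\}}(t-\varphi)\,\omega^n\le(t-\inf\varphi)M .$$

The functions $\max(u,-t)$ are tame and $k\omega$-plurisubharmonic, and they decrease to $u$. Total mass is lower semicontinuous under weak convergence of positive measures. We may therefore assume that $u$ is bounded below.

Then $u$ is locally bounded and lies in $W^{1,2}_{\rm loc}$. Integration by parts and the Cauchy–Schwarz inequality give
$$\begin{aligned}\int\chi_j^2e^{\varepsilon u}dd^cu\wedge\omega^{n-1}&=-\int e^{\varepsilon u}(\varepsilon\chi_j^2\,du+2\chi_j\,d\chi_j)\wedge d^cu\wedge\omega^{n-1}\\&\le\frac1\varepsilon\int e^{\varepsilon u}d\chi_j\wedge d^c\chi_j\wedge\omega^{n-1}.\end{aligned}$$
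Add $k\int\chi_j^2e^{\varepsilon u}\omega^n$ to both sides and let $j\to\infty$. By (2),
$$\int e^{\varepsilon u}(k\omega+dd^cu)\wedge\omega^{n-1}\le k\int e^{\varepsilon u}\omega^n .$$
Let $\varepsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right. ∎

**Lemma 2.** *For each $x\in X$ there is $C_x$ such that $\operatorname{ord}_xs\le C_xk$ whenever $k\ge0$, $c_1(F)\le k\omega$ and $0\ne s\in\mathcal A(F)$. In particular, $\mathcal A(F)$ is finite-dimensional.*

*Proof.* By the Poincaré–Lelong formula, $k\omega+dd^c\log|s|^2\ge[\operatorname{div}s]$. By Lemma 1, the divisor has mass at most $kM$. By Lelong's inequality, its mass in a fixed coordinate ball about $x$ is at least a fixed positive multiple of $\operatorname{ord}_xs$. ∎

For a space of sections $W$, let $W^m$ be the span of all products of $m$ elements of $W$.

**Proposition 3.** *If $k\ge0$, $c_1(F)\le k\omega$ and $0\ne W\subset\mathcal A(F)$, then*
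$$\lim_{m\to\infty}m^{-n}\dim W^m\le Vk^n .$$

*Proof.* Let $s_0,\dots,s_N$ be a basis of $W$, with common zero set $Z$. Let $\Phi:X\setminus Z\to\mathbb P^N$ be the associated map, and $Y$ the Zariski closure of its image. Then $Y$ is irreducible, with homogeneous coordinate ring $\bigoplus W^m$.

Let $q\le n$ be the maximal rank of $\Phi$. Say it is attained at $x$, with $s_0(x)\ne0$. By the constant rank theorem, there are coordinates at $x$ in which all quotients $s/s_0^m$, for $s\in W^m$, depend only on $q$ of the variables. By Lemma 2, the nonzero ones vanish at $x$ to order at most $C_xmk$. Hence $\dim W^m=O(m^q)$, and $\dim Y\le q$.

If $\dim Y<n$, the limit is zero. Otherwise $\dim Y=q=n$, and the limit is $\deg Y/n!$. We must show that $\deg Y\le k^nM$.

Let $\pi:\tilde Y\to Y$ be a projective resolution that is an isomorphism over $Y_{\rm reg}$. Removing a proper analytic subset from $X\setminus Z$ leaves an open set $X_0$ on which $\tilde\Phi=\pi^{-1}\circ\Phi$ is a local biholomorphism.

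The class $H=\pi^*\mathcal O(1)$ is nef and big, with $H^n=\deg Y$. By Kodaira's lemma there is an effective divisor $E$ such that $H-\varepsilon E$ is ample for all small $\varepsilon>0$. Fix such an $\varepsilon$ and put
$$b=\frac{(H-\varepsilon E)^n}{M+\varepsilon}.$$

Take $\rho\in C_c^\infty(X_0)$ with $0\le\rho\le1$. The push-forward $\tilde\Phi_*(\rho\,\omega^n)$ is a smooth nonnegative top-degree form of mass at most $M$. Add a positive volume form to it to obtain a volume form $\mu$ of mass $M+\varepsilon$. Then $\tilde\Phi^*\mu\ge\rho\,\omega^n$.

By Yau's theorem [Y], the class $H-\varepsilon E$ contains a Kähler form $\eta$ with $\eta^n=b\mu$. Write
$$\eta+\varepsilon[E]=\pi^*\omega_{FS}+dd^c\psi,$$
where $\psi\le0$ is quasi-plurisubharmonic on $\tilde Y$. On $X_0$ define
$$u=\log\sum|s_i|^2+\psi\circ\tilde\Phi .$$
Then $k\omega+dd^cu\ge c_1(F)+dd^cu\ge\tilde\Phi^*\eta$. Since $u\le\log\sum|s_i|^2$, the function $u$ extends across the removed analytic sets to a tame $k\omega$-plurisubharmonic function on $X$.

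Apply Lemma 1, and then the arithmetic–geometric mean inequality to the eigenvalues of $\tilde\Phi^*\eta$ relative to $\omega$:
$$kM\ge\int_{X_0}\tilde\Phi^*\eta\wedge\omega^{n-1}\ge\int_{X_0}\Big(\frac{\tilde\Phi^*\eta^n}{\omega^n}\Big)^{1/n}\omega^n\ge b^{1/n}\int_{X_0}\rho^{1/n}\omega^n .$$
The number $b$ does not depend on $\rho$. Letting $\rho$ increase to $1$ gives $b\le k^n$. Letting $\varepsilon\to0$ gives $\deg Y\le k^nM$. ∎

**Proof of Theorem A.** Fix coordinates centred at a point $x_0$. Order $\mathbb N^n$ first by total degree and then lexicographically. For a nonzero holomorphic section $s$, let $\nu(s)$ be the least exponent in its Taylor series. This does not depend on the local frame. We have $\nu(ss')=\nu(s)+\nu(s')$, and the total degree of $\nu(s)$ is $\operatorname{ord}_{x_0}s$. By Gaussian elimination, $\nu$ takes exactly $\dim W$ values on the nonzero elements of a finite-dimensional space $W$.

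Let $\Gamma$ be the set of differences $\nu(s)-\nu(s')$, where $s,s'$ are nonzero elements of the same $\mathcal A(F')$, and $c_1(F')$ is bounded above by some multiple of $\omega$. Tensor products show that $\Gamma$ is a subgroup of $\mathbb Z^n$. Now let $c_1(F)\le k\omega$ and $N=\dim\mathcal A(F)>0$.

Suppose $\Gamma$ has rank less than $n$. The values of $\nu$ on $\mathcal A(F)$ then lie in an affine hyperplane and in $[0,C_{x_0}k]^n$. So $N\le(C_{x_0}k+1)^{n-1}$, which is at most $V(k+c)^n$ for a large fixed $c$.

Suppose $\Gamma$ has rank $n$. Choose a basis $\gamma_i=\nu(s_i)-\nu(s_i')$, $1\le i\le n$, with $s_i,s_i'\in\mathcal A(F_i)$, $c_1(F_i)\le k_i\omega$ and $k_i\ge0$. Put $c=\sum k_i$ and
$$W=\mathcal A(F)\cdot\prod_{i=1}^n\operatorname{span}(s_i,s_i').$$
Choose $t_1,\dots,t_N\in\mathcal A(F)$ with distinct values of $\nu$. The space $W^m$ contains the $Nm^n$ sections
$$t_j^m\prod_is_i^{a_i}(s_i')^{m-a_i},\qquad1\le j\le N,\quad0\le a_i<m .$$
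Their values are $m\nu(t_j)+\sum a_i\gamma_i+m\sum\nu(s_i')$.

These values are distinct. Indeed, $\nu(t_j)-\nu(t_{j'})\in\Gamma$, so equality of two values gives $\sum(a_i-a_i')\gamma_i\in m\Gamma$. This forces $a=a'$, and then $j=j'$.

Thus $\dim W^m\ge Nm^n$, and Proposition 3 gives $N\le V(k+c)^n$. ∎

## 3. The lower bound

Assume the hypotheses of Theorem B. Fix $a\ge0$ with $c_1(K_X)\le a\omega$. We regard sections of $F$ as $(n,0)$-forms with values in $F\otimes K_X^{-1}$. We use the following form of Hörmander's estimate [D3, Chapter VIII, §6].

**(H)** *Let $X'$ admit a complete Kähler metric. Let $E$ be a line bundle on $X'$ with $\Theta=c_1(E)>0$. Let $g$ be a $\bar\partial$-closed $E$-valued $(n,1)$-form whose $L^2$ norm $\|g\|_\Theta$ for the metric $\Theta$ is finite. Then $g=\bar\partial v$ with $\|v\|^2\le C_0\|g\|_\Theta^2$.*

Here $C_0$ depends only on normalizations, and $\Theta$ need not be complete. The $L^2$ norm of an $(n,0)$-form does not depend on the Kähler metric. The $L^2$ norm of an $(n,1)$-form decreases when the metric increases.

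**Lemma 4.** *There is $k_0$ such that, if $c_1(F)=k\omega$ with $k\ge k_0$, every $s\in H^0_{(2)}(F)$ is bounded.*

*Proof.* We use an Agmon-type estimate. Let $r=d(x_0,\cdot)$. Since $B(x,r(x)+1)\supset B(x_0,1)$, the Bishop–Gromov inequality gives constants $\beta,C>0$ with
$$\operatorname{vol}B(x,\tfrac12)\ge C^{-1}e^{-\beta r(x)} .\tag{3}$$

Let $k>a$, and let $\Pi$ be the orthogonal projection onto $H^0_{(2)}(F)$. By (H), an $L^2$ section $g$ with $\bar\partial g\in L^2$ satisfies
$$\|g-\Pi g\|^2\le\frac{C_0}{k-a}\|\bar\partial g\|^2 .$$

By Theorem A, $H^0_{(2)}(F)$ has a finite orthonormal basis $(e_i)$. Choose a compact set $Z$ with $\int_{X\setminus Z}\sum|e_i|^2dv\le\frac12$. If $g$ vanishes on $Z$, the Cauchy–Schwarz inequality gives $\|\Pi g\|^2\le\frac12\|g\|^2$. For such $g$,
$$\|g\|^2\le\frac{2C_0}{k-a}\|\bar\partial g\|^2 .$$

Let $\zeta$ be a smooth function equal to $0$ on $Z$ and to $1$ outside a compact set. Apply the last inequality to $g_t=\zeta e^{\beta\min(r,t)/2}s$:
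$$\|g_t\|^2\le\frac{C_1}{k-a}\Big(\beta^2\|g_t\|^2+\int|d\zeta|^2e^{\beta r}|s|^2dv\Big).$$
Here $C_1$ is independent of $F$ and $t$. For $k\ge k_0:=a+2C_1\beta^2$, the first term on the right can be absorbed. Letting $t\to\infty$ gives $\int e^{\beta r}|s|^2dv<\infty$.

Since $dd^c|s|^2\ge-k|s|^2\omega$, the function $|s(x)|^2e^{\lambda t}$ is subharmonic on $X\times\mathbb R$ for large $\lambda$. This product is complete, with Ricci curvature bounded below. On such a manifold, the Li–Schoen mean value inequality [LS] bounds a nonnegative subharmonic function at the centre of a unit ball by a uniform multiple of its mean over the ball. Together with (3), this gives
$$|s(x)|^2\le\frac{C'}{\operatorname{vol}B(x,\frac12)}\int_{B(x,1)}|s|^2dv\le C''\int_Xe^{\beta r}|s|^2dv,$$
with constants independent of $x$. ∎

With $\nu$ as in Section 2, let $\Delta\subset\mathbb R^n$ be the closure of
$$\{\nu(s)/m:\ m\ge1,\ s\ne0\text{ a bounded holomorphic section of }L^m\}.$$
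It is compact by Lemma 2. It is convex because products of bounded sections are bounded. By Lemma 4, $h^0_{(2)}(L^m)\le\#(\mathbb Z^n\cap m\Delta)$ for large $m$. Hence (1) shows that its Lebesgue measure satisfies
$$|\Delta|\ge V.\tag{4}$$

**Proposition 5.** *If $c_1(F)\ge k\omega$ and $\kappa:=k-a-1>0$, then*
$$h^0_{(2)}(F)\ge\#(\mathbb Z^n\cap\kappa\Delta^\circ).$$

*Proof.* Put $S=\mathbb Z^n\cap\kappa\Delta^\circ$ and $E=F\otimes K_X^{-1}$, so that $c_1(E)\ge(\kappa+1)\omega$. Trivialize $L$ and $E$ near $x_0$ by holomorphic frames of unit length at $x_0$.

*Step 1: rescaling.* Let $\alpha\in S$. By the definition of $\Delta$, and after taking powers, there are bounded holomorphic sections $s_0,\dots,s_n$ of one bundle $L^m$ such that the exponents $\beta_i=\nu(s_i)$ are affinely independent and
$$\alpha=\frac\kappa m\sum_{i=0}^n\lambda_i\beta_i,\qquad\lambda_i>0,\quad\sum\lambda_i=1 .$$
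Make such a choice for each $\alpha\in S$.

Put $\gamma=(1+\delta,1+\delta^2,\dots,1+\delta^n)$. For small $\delta>0$, each of the finitely many chosen exponents $\beta_i$ satisfies $\gamma\cdot\beta'>\gamma\cdot\beta_i$ for every later exponent $\beta'$ in our order. Set
$$T_t(w)=(t^{\gamma_1}w_1,\dots,t^{\gamma_n}w_n).$$
Divide $s_i$ by its leading coefficient and by $t^{\gamma\cdot\beta_i}$, and call the result $s_{i,t}$. The Taylor series shows that $s_{i,t}\circ T_t\to w^{\beta_i}$ locally uniformly on $\mathbb C^n$ as $t\downarrow0$. The same maps $T_t$ serve for all $\alpha$.

*Step 2: a weight.* Fix $\alpha$. Let $\sigma=s_0\cdots s_n$ and $X'=\{\sigma\ne0\}$. Choose a constant $C$ with $\ell:=C-\log|\sigma|^2\ge1$. On $X'$ we have $dd^c\ell=m(n+1)\omega$, so
$$(m(n+1)+1)\,\omega-dd^c\log\ell\ \ge\ \omega+d\log\ell\wedge d^c\log\ell .$$
The left side is therefore a complete Kähler metric on $X'$.

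For $0<\varepsilon<\min\lambda_i/n$, define
$$q(y_0,\dots,y_n)=\sum_i\lambda_iy_i+\varepsilon\Big(1+\sum_{i\ge1}(y_i-y_0)^2\Big)^{1/2}.$$
This function is convex and increasing in each variable, and $\sum_i\partial_iq=1$. Put
$$\psi_t=\frac\kappa m\,q(\log|s_{0,t}|^2,\dots,\log|s_{n,t}|^2).$$
Then $\psi_t$ is smooth and bounded above on $X'$. Since $dd^c\log|s_{i,t}|^2=-m\omega$ there, convexity gives $\kappa\omega+dd^c\psi_t\ge0$. Multiplying the metric of $E$ by $e^{-\psi_t}$ thus gives positive curvature $\Theta_t=c_1(E)+dd^c\psi_t$.

Write $x_j=\log|w_j|^2$. Let $A$ be the invertible matrix with rows $\beta_i-\beta_0$, $1\le i\le n$. As $t\downarrow0$, smoothly on compact subsets of $(\mathbb C^*)^n$,
$$\psi_t\circ T_t\to\Psi:=\alpha\cdot x+\frac{\kappa\varepsilon}m(1+|Ax|^2)^{1/2},\qquad T_t^*\Theta_t\to dd^c\Psi .$$
The real Hessian of $\Psi$ in $x$ is at least $C^{-1}(1+|x|)^{-3}$ times the identity. Put
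$$\eta_\alpha=w^\alpha\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_n}{w_n}.$$
In the coordinates $(x,\arg w)$, the measure $|\eta_\alpha|^2e^{-\Psi}$ has density at most $Ce^{-|x|/C}$.

*Step 3: solving $\bar\partial$.* For $R\ge1$, choose a smooth cut-off $\chi_R(x)$ equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$, with $|\nabla\chi_R|\le2$. For small $t$, the map $T_t$ sends $\{|x|\le R+1\}$ into $X'$. Let $\xi_t$ be the compactly supported $E$-valued form on $X'$ with $T_t^*\xi_t=\chi_R\eta_\alpha$. By Step 2,
$$\lim_{t\downarrow0}\|\bar\partial\xi_t\|^2_{\Theta_t,\psi_t}\le C\,I(R),\qquad I(R):=\int_{|x|\ge R}(1+|x|)^3e^{-|x|/C}dx,$$
with $C$ independent of $R$.

Use (H), with the weight $e^{-\psi_t}$, to solve $\bar\partial v_t=\bar\partial\xi_t$. The form $g_{\alpha,t}=\xi_t-v_t$ is holomorphic on $X'$. Since $\psi_t$ is bounded above, this form is also square-integrable without the weight. It therefore extends to an element of $H^0_{(2)}(F)$.

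On $U=\{|x|<1\}$ the pulled-back weights converge uniformly. Hence
$$\limsup_{t\downarrow0}\|T_t^*g_{\alpha,t}-\eta_\alpha\|^2_{L^2(U)}\le C'I(R),$$
with $C'$ independent of $R$. The finitely many forms $\eta_\alpha$, $\alpha\in S$, are linearly independent in $L^2(U)$, and $I(R)\to0$ as $R\to\infty$. Taking $R$ large and then $t$ small makes the $g_{\alpha,t}$ linearly independent. ∎

**Proof of Theorem B.** By (4), $\Delta$ has nonempty interior. Choose $c'>0$ and $b\in\mathbb R^n$ with $b-[0,1]^n\subset c'\Delta^\circ$.

Let $\kappa\ge c'$ and $p\in b+(\kappa-c')\Delta$. The coordinatewise integer part of $p$ lies in $(\kappa-c')\Delta+c'\Delta^\circ\subset\kappa\Delta^\circ$. So the unit cubes based at the points of $\mathbb Z^n\cap\kappa\Delta^\circ$ cover $b+(\kappa-c')\Delta$. Proposition 5 and (4) give
$$h^0_{(2)}(F)\ge(\kappa-c')^n|\Delta|\ge V(k-c)^n,\qquad c=a+1+c'.$$
The asymptotic formula follows by combining this with Theorem A. ∎

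**Proof of the Corollary.** Theorems A and B give the dimension of $\mathcal H_k$. For $k\ge k_0$, Lemma 4 gives $|g|^2\le C_ge^{k\varphi}$ for each $g\in\mathcal H_k$, so $g$ has polynomial growth. A holomorphic function of polynomial growth on an affine variety is the restriction of a polynomial [Bj]. ∎

## 4. Reductive groups

Let $\mathfrak t$ be the Lie algebra of a maximal torus of $K$, let $\mathfrak a=i\mathfrak t$, and let $\mathcal W$ be the Weyl group. Identify $\mathfrak a$ with its dual by a $\mathcal W$-invariant inner product. Normalize Lebesgue measure $dp$ so that the character lattice has covolume one. Let $\varrho$ be half the sum of the positive roots, and put
$$D(p)=\prod_{\alpha>0}\frac{\langle\alpha,p\rangle^2}{\langle\alpha,\varrho\rangle^2}.$$
This polynomial is homogeneous of degree $n-\operatorname{rank}G$. By Weyl's formula, the irreducible representation $\pi_\lambda$ of highest weight $\lambda$ satisfies $(\dim\pi_\lambda)^2=D(\lambda+\varrho)$.

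We use two standard facts; see [AL], [Da] and [De, §1].

* The formula $f(y)=\varphi(\exp(y/2))$ gives a bijection from smooth $K\times K$-invariant strictly plurisubharmonic functions on $G$ to smooth $\mathcal W$-invariant functions on $\mathfrak a$ with positive-definite Hessian.
* The gradient $\nabla f$ is a diffeomorphism onto an open convex set $P$. If $\mu$ is the pull-back of $D(p)\,dp$ by $\nabla f$, then every invariant function $g\ge0$ satisfies
$$\int_Gg\,dv=|\mathcal W|^{-1}\int_{\mathfrak a}g(\exp(y/2))\,d\mu(y).$$

In particular, $V=|\mathcal W|^{-1}\int_PD\,dp$. An unbounded open convex set contains a half-infinite cylinder, on which $D$ has infinite integral. So $P$ is bounded and $f$ is Lipschitz. If $h$ is the support function of $P$, it follows that
$$f(y)=h(y)+o(|y|)\qquad(|y|\to\infty).\tag{5}$$

Let $\Sigma$ be the set of unit vectors $\theta$ with the following property: for every open cone $U\ni\theta$ there is $t>0$ with $\int_Ue^{t|y|}d\mu=\infty$. Define the closed convex $\mathcal W$-invariant set
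$$Q=\{p:\langle p,\theta\rangle\le h(\theta)\text{ for all }\theta\in\Sigma\}\supset P.\tag{6}$$
The formula in Theorem C is
$$V'=|\mathcal W|^{-1}\int_QD(p)\,dp .\tag{7}$$

**Proof of Theorem C.**

*Part 1.* The space $\mathcal H_k$ is a unitary representation of $K\times K$, so it is a Hilbert sum of finite-dimensional irreducible representations. The $K\times K$-finite holomorphic functions on $G$ are the regular functions. They form the direct sum of the spaces $E_\lambda$ of matrix coefficients of the $\pi_\lambda$, which are irreducible and pairwise inequivalent. Hence $\mathcal H_k$ is the Hilbert sum of those $E_\lambda$ that it contains.

*Part 2.* Let $0\ne g\in E_\lambda$. By Schur orthogonality, the $K\times K$-average of $|g|^2$ at $\exp(y/2)$ is a positive constant times $\operatorname{tr}\pi_\lambda(\exp y)$. For dominant $y$, this trace lies between $e^{\langle\lambda,y\rangle}$ and $(\dim\pi_\lambda)e^{\langle\lambda,y\rangle}$. Therefore
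$$\dim\mathcal H_k=\sum_{\lambda\in\Lambda_k}D(\lambda+\varrho),\qquad\Lambda_k=\Big\{p:\int_{\mathfrak a}e^{\langle p,y\rangle-kf(y)}d\mu<\infty\Big\},\tag{8}$$
where the sum runs over dominant weights. The set $\Lambda_k$ is convex by Hölder's inequality.

We claim that $kQ^\circ\subset\Lambda_k$ for every $k>0$. Let $p\in Q^\circ$, and consider the function $e^{k(\langle p,y\rangle-f(y))}$.

* If $\theta\in\Sigma$, then $\langle p,\theta\rangle<h(\theta)$. By (5), the function is bounded on a cone about $\theta$. It is integrable there because $\mu$ is finite.
* If $\theta\notin\Sigma$, the function is integrable on a cone about $\theta$ by the definition of $\Sigma$.

Finitely many such cones cover $\mathfrak a\setminus\{0\}$, which proves the claim.

If $Q$ is unbounded, then $Q^\circ$ contains a half-infinite cylinder. For large $k$, the set $kQ^\circ$ contains infinitely many weights, and by $\mathcal W$-invariance infinitely many dominant ones. So $\dim\mathcal H_k=\infty$, in agreement with (7).

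Suppose $Q$ is bounded, and let $Q_\varepsilon$ be its closed $\varepsilon$-neighbourhood. For $p\in\partial Q_\varepsilon$ there is $\theta\in\Sigma$ with $\langle p,\theta\rangle>h(\theta)$. By (5), there are $\delta>0$, a neighbourhood $O$ of $p$ and an open cone $U\ni\theta$ such that
$$\langle p',y\rangle-f(y)\ge\delta|y|\qquad\text{for all }p'\in O\text{ and all large }y\in U .$$
Thus $kO\cap\Lambda_k=\emptyset$ for large $k$. By compactness, $\Lambda_k$ misses $k\,\partial Q_\varepsilon$ for large $k$. Convexity then gives
$$kQ^\circ\subset\Lambda_k\subset kQ_\varepsilon .$$
Take Riemann sums in (8) and let $\varepsilon\to0$. This proves (7).

*Part 3.* Theorem A gives the upper bound. For the lower bound, note that $kP\subset\Lambda_k$. The dominant part of $P$ is bounded and convex, so the sum of $D(\lambda+\varrho)$ over dominant weights in $kP$ is $Vk^n+O(k^{n-1})$.

*Part 4.* In rank one the unit sphere has two points. The set $Q$ is bounded only if both lie in $\Sigma$, and then $Q=\bar P$ and $V'=V$.

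Now let the rank be at least two. Choose a finite $\mathcal W$-invariant set $\Sigma_0$ of unit vectors whose convex hull has $0$ in its interior. We construct $f$ such that $P$ is the open unit ball $\mathbb B$ and $\Sigma=\Sigma_0$.

Let $f_0(y)=\int_0^{|y|}\operatorname{erf}(t)\,dt$. This function is smooth, has positive-definite Hessian and has gradient image $\mathbb B$. Also $\det\operatorname{Hess}f_0\le Ce^{-|y|^2}$. Its Legendre transform $u_0$ is radial, and a change of variables gives
$$\int_{\mathbb B}e^{t|\nabla u_0|}dp<\infty\quad\text{for every }t.\tag{9}$$
Put
$$u=u_0+u_1,\qquad u_1(p)=-\sum_{\theta\in\Sigma_0}\sqrt{1-\langle p,\theta\rangle}.$$
The function $u_1$ is smooth, bounded and convex on $\mathbb B$. So $\langle\nabla u_1(p),p\rangle\ge u_1(p)-u_1(0)\ge-C$, and hence $|\nabla u|\to\infty$ at $\partial\mathbb B$. Thus $\nabla u:\mathbb B\to\mathfrak a$ is a diffeomorphism. Let $f$ be the Legendre transform of $u$. It is smooth and $\mathcal W$-invariant, with positive-definite Hessian and $P=\mathbb B$.

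For $y=\nabla u(p)$, convexity and (5) give $\langle p,y\rangle\ge f(y)-f(0)=|y|-o(|y|)$. Hence $p-y/|y|\to0$ as $|p|\to1$. It follows that $\theta\in\Sigma$ if and only if, for every neighbourhood $O$ of $\theta$, the integral
$$\int_{O\cap\mathbb B}e^{t|\nabla u|}D\,dp$$
diverges for some $t$.

If $\theta\notin\Sigma_0$, then $\nabla u_1$ is bounded near $\theta$. So $\theta\notin\Sigma$ by (9).

If $\theta\in\Sigma_0$, then $\langle\nabla u_0,\theta\rangle\ge0$ near $\theta$, and so
$$\langle\nabla u(p),\theta\rangle\ge\tfrac12|p-\theta|^{-1/2}-C .$$
Since $D$ is a nonzero nonnegative polynomial, its integral over $\mathbb B\cap B(\theta,\delta)$ is at least a fixed power of $\delta$ for small $\delta$. The integral above therefore diverges for $t=1$, and $\theta\in\Sigma$.

Thus $Q$ is a bounded polytope circumscribed about $\mathbb B$. In dimension at least two, $Q\setminus\mathbb B$ has nonempty interior, so $V<V'<\infty$.

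Finally, $0\in P$, so $\varphi$ is bounded below and the spaces $\mathcal H_k$ increase with $k$. They are finite-dimensional for large $k$, hence for every $k>0$. ∎

## 5. Proof of Proposition D

For $j\ge1$ put
$$z_j=2^j,\qquad a_j=(1-\tau)2^{-j},\qquad\varepsilon_j=z_j^{-2^j}.$$
Let $\ell=\log(e^2+|z|^2)$, and define
$$\varphi=\tau(\ell-\log\ell)+\psi,\qquad\psi=\sum_ja_j\log\frac{|z-z_j|^2+\varepsilon_j^2}{z_j^2}.$$
The series converges in $C^\infty_{\rm loc}$, and $dd^c\psi\ge0$ has mass $\sum a_j=1-\tau$. The form
$$dd^c(\ell-\log\ell)=(1-1/\ell)\,dd^c\ell+d\log\ell\wedge d^c\log\ell$$
is complete, has mass $1$, and has density at least $C^{-1}(1+|z|)^{-4}$. Thus $dd^c\varphi$ is complete, with $V=1$.

The discs $U_j=\{|z-z_j|<z_j/4\}$ are disjoint. Outside $U_j$, the $j$-th logarithm in $\psi$ equals $\ell+O(j)$ uniformly. Since $\sum ja_j<\infty$, we get $\psi=(1-\tau)\ell+O(1)$ outside all the discs. On $U_j$, the identity $a_j\log\varepsilon_j^2=-(1-\tau)\log z_j^2$ gives
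$$\psi=a_j\log\big(1+|z-z_j|^2/\varepsilon_j^2\big)+O(1),$$
uniformly in $j$. Hence $-C\le\psi\le C\ell$ everywhere, and $\psi\le C$ on the discs $\{|z-z_j|<\varepsilon_j\}$.

If $g$ is a polynomial of degree less than $\tau k$, then $|g|^2e^{-k\varphi}$ is bounded. So $g\in\mathcal H_k$.

Conversely, let $0\ne g\in\mathcal H_k$. Then $|g|^2(1+|z|)^{-N}$ is Lebesgue integrable for some $N$. So $g$ is a polynomial, say of degree $d$. The disc $\{|z-z_j|<\varepsilon_j\}$ has $\omega$-area at least $a_j/2$, and on it $\varphi\le\tau\log z_j^2+C$. Integrability therefore forces
$$\sum_jz_j^{2d-2\tau k-1}<\infty,$$
that is, $d<\tau k+\frac12$. Hence $\dim\mathcal H_k=\tau k+O(1)$. ∎
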